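# A Counting Proof of the Throughput Theorems for Ad Hoc Networks Powered by Energy Harvesting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mobile that runs on harvested energy falls silent when its battery is low, which limits the throughput of its network. For an infinite battery, Huang proved that the transmission probability is $\min(1,\lambda_e/P)$, where $\lambda_e$ is the energy-arrival rate and $P$ the transmission power. He then deduced the maximum throughput of a Poisson ad hoc network. This paper gives simpler proofs of both theorems. The transmission probability follows by taking the expectation of one counting inequality, which is proved by a three-line induction. The only limit theorem needed is one half of the weak law of large numbers. No battery-level distribution or queueing result is used, and the cases $\lambda_e<P$, $\lambda_e=P$ and $\lambda_e>P$ are not separated. The throughput theorem then reduces to the monotonicity of a single function. Both theorems are obtained under weaker hypotheses than the original ones.

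## I. Introduction

In a network powered by energy harvesting, transmission power has two effects. Raising it protects a link against noise. Raising it also drains the batteries faster, so that fewer nodes are active and there is less interference. Choosing the power therefore requires knowing how often a node can transmit.

This paper revisits the model of Huang [1], a mobile ad hoc network (MANET) whose transmitters form a Poisson point process (PPP). Each transmitter stores randomly arriving energy in an infinite battery and spends a fixed amount $P$ in every slot in which it can afford to. The two theorems of [1] give the transmission probability and the maximum throughput under an outage constraint. Most of the work lies in the first, which is the main target here.

### A. Prior Work and Motivation

The proof in [1] distinguishes three regimes. The regime $\lambda_e>P$ is easy and follows from the weak law of large numbers. For $\lambda_e<P$, the battery level is dominated by the sum of two auxiliary processes. Their tails are controlled by the Kingman and Chernoff bounds and then integrated to bound the mean stored energy. This takes three lemmas and an exponential-moment assumption. The regime $\lambda_e=P$ is treated by a limit in $P$.

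The closest later work is by Zhou, Chen, Chen and Niu [2, Lemma 1], who give a shorter proof for stationary ergodic arrivals. They cut the harvested energy into packets of size $P$ and identify the battery with a queue of such packets. For $\lambda_e\ge P$ they argue by contradiction, using busy cycles and ergodicity of the packet process. For $\lambda_e<P$ they invoke Little's law. The same battery is studied as a general-state Markov chain in [3], and the formula is applied to ALOHA networks in [4].

The formula can also be derived by classical sample-path methods. One can apply a rate-stability theorem such as [5, Theorem 2] to the packet queue. More directly, one can unroll the queue recursion in the manner of Lindley [6] and Loynes [7], or look back to the last time the queue was empty. The number of transmissions is then expressed through the harvest at an extremal or random past time. Evaluating it takes the strong law, an estimate valid over all past times at once, and a passage from sample paths back to expectations.

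The transmission probability, however, is only an average of single-slot probabilities. This suggests bounding it directly by another such average, which is the approach taken below.

### B. Contributions and Organization

Let $A_n$ be the energy harvested in the first $n$ slots, and let $N_n$ be the number of those slots that end with enough energy for a transmission. The contributions are as follows.

1. For $0<c\le 1$ and every arrival sequence, it is shown that
$$N_n+\#\{1\le t\le n: A_t<cPt\}>cn-1 .$$
Taking expectations gives the transmission probability in all regimes at once, assuming only a finite mean.
2. The powers that satisfy the outage constraint are shown to form a half-line. Both cases of the throughput theorem follow from the position of its endpoint. The range $\lambda_e\le\theta$, with $\theta$ the decoding threshold, is included, although it is left out of [1, Theorem 2].

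Several ingredients are borrowed. The case $c=1$ of the inequality is essentially Huang's argument for the easy regime. The observation that an idle server has caught up with its input underlies the queueing arguments above. Comparison with a rate slightly below the mean is familiar from [8], [9], and the scaling of the PPP is taken from [1]. The step contributed here is to charge one unit for each slot in which the harvest lies below a line. This makes the error term a sum of indicators and extends the easy argument to the whole theorem.

Section II sets out the model. Sections III and IV prove the two theorems, and Section V concludes. Two standard facts are proved in the appendices. The finite-battery propositions of [1] are not considered.

## II. Model and Metric

### A. Network Model

The transmitters form a homogeneous PPP of density $\lambda_0>0$ in the plane, and each has a receiver at unit distance. The path-loss exponent is $\alpha>2$ and the noise power is one. Time is slotted, and a typical transmitter harvests energy $Z_t\ge0$ in slot $t$.

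**Assumption 1.** The variables $Z_1,Z_2,\dots$ are independent and identically distributed with mean $\lambda_e\in(0,\infty)$. Different transmitters have independent arrivals.

The further condition in [1] on the roots of the cumulant generating function is not imposed. For a transmission power $P>0$, the battery level obeys
$$S_t=S_{t-1}+Z_t-P\,I(S_{t-1}\ge P),\qquad S_0=0, \tag{1}$$
where $I$ is the indicator function. In particular, $S_t\ge0$. Write
$$A_n=\sum_{t=1}^n Z_t,\qquad N_n=\sum_{t=1}^n I(S_t\ge P),$$
with empty sums equal to zero.

### B. Performance Metric

The *transmission probability* is
$$\rho=\lim_{n\to\infty}\frac1n\sum_{t=1}^n\Pr(S_t\ge P)=\lim_{n\to\infty}\frac{\mathsf E[N_n]}{n}. \tag{2}$$
The existence of this limit is part of Theorem 1.

As in [1], the active transmitters are modeled as a PPP of density $\lambda_a=\rho\lambda_0$. Let $W(\nu)=\sum_{T}|T|^{-\alpha}$, where the sum runs over a homogeneous PPP of density $\nu$. For a target signal-to-interference-and-noise ratio $\theta>0$, the outage probability is
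$$P_{\mathsf{out}}=\Pr\left(\frac{P}{PW(\lambda_a)+1}<\theta\right)=\Pr\left(W(\lambda_a)>\frac1\theta-\frac1P\right). \tag{3}$$
The *network throughput* is
$$R=\lambda_0\rho\log_2(1+\theta). \tag{4}$$
Given $\epsilon\in(0,1)$, a power is *admissible* if $P_{\mathsf{out}}\le\epsilon$. The maximum of $R$ over admissible powers is denoted by $R^*$.

## III. Transmission Probability

The proof uses the following half of the weak law of large numbers. For completeness, it is derived from Markov's inequality in Appendix A.

**Lemma 1.** If $0<b<\lambda_e$, then $\Pr(A_t<bt)\to0$ as $t\to\infty$.

**Theorem 1.** For every $P>0$, the limit in (2) exists and
$$\rho=\min\left(1,\frac{\lambda_e}{P}\right).$$

*Proof.* Let $r=\min(1,\lambda_e/P)$. Summing (1) gives $S_n=A_n-PN_{n-1}$ for $n\ge1$, that is,
$$A_n-PN_n=S_n-P\,I(S_n\ge P). \tag{5}$$
The right side is nonnegative. Hence $N_n\le\min(n,A_n/P)$, and so $\mathsf E[N_n]\le rn$.

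Next, fix $0<c<r$ and let $L_n=\sum_{t=1}^n I(A_t<cPt)$. We show by induction that
$$N_n+L_n>cn-1. \tag{6}$$
This holds for $n=0$. Suppose it holds for $n-1$.

- If $S_n\ge P$ or $A_n<cPn$, the left side grows by at least $1$, while the right side grows by $c\le1$.
- Otherwise, (5) gives $PN_n=A_n-S_n>cPn-P$, which implies (6) directly.

Taking expectations in (6) yields
$$r\ \ge\ \frac{\mathsf E[N_n]}{n}\ \ge\ c-\frac1n-\frac1n\sum_{t=1}^n\Pr(A_t<cPt).$$
Since $cP<\lambda_e$, Lemma 1 shows that the right side tends to $c$. Letting $c\uparrow r$ completes the proof. ∎

**Remark 1.** For $\lambda_e<P$, the proof in [1] bounds the energy left in the battery. That quantity is sensitive to large arrivals, which is why an exponential moment is assumed there. Inequality (6) involves only shortfalls of the harvest. Because arrivals are nonnegative, shortfalls can be controlled without any moment beyond the mean.

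**Remark 2.** The Lindley–Loynes method leads to the identity
$$N_n=\min_{0\le k\le n}\left(\lfloor A_k/P\rfloor+n-k\right).$$
Expectation does not pass through this minimum, so all the $A_k$ must be controlled simultaneously. Expectation does pass through (6), which therefore needs only the distribution of one $A_t$ at a time. The table compares the approaches.

| Proof | Auxiliary objects | Regimes | Probabilistic tools |
|---|---|---|---|
| Huang [1] | Two dominating processes, overshoot function | 3 | Weak law, Kingman and Chernoff bounds |
| Zhou et al. [2] | Packet source, packet queue, busy cycles | 2 | Ergodic theorem, Little's law |
| Method of [6], [7] | Minimum over all past times | 1 | Strong law, its uniform version, bounded convergence |
| This paper | The counter $L_n$ | 1 | Lower half of the weak law |

**Remark 3.** The proof applies unchanged to any nonnegative arrival process that has $\mathsf E[Z_t]=\lambda_e$ for all $t$ and satisfies the conclusion of Lemma 1. By the ergodic theorem, this includes the stationary ergodic arrivals of [2].

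Among processes with constant mean $\lambda_e$, this condition is also necessary for the formula to hold at every $P$. To see this, take $P=\lambda_e$ and $0<b<\lambda_e$. By (5), the event $A_t<bt$ implies $1-N_t/t>1-b/\lambda_e$. Markov's inequality then gives
$$\Pr(A_t<bt)\le\frac{1-\mathsf E[N_t]/t}{1-b/\lambda_e},$$
which tends to zero if $\rho=1$.

## IV. Network Throughput

In this section, the outage constraint is written as one inequality in $P$. The optimal powers are then read off using Theorem 1.

### A. Maximum Network Throughput

Let $F(\nu)=\Pr(W(\nu)>1)$. Following [1], define the *nominal node density* $\mu_\epsilon$ by $F(\mu_\epsilon)=\epsilon$. The next lemma, proved in Appendix B, justifies this definition.

**Lemma 2.** There is exactly one $\mu_\epsilon>0$ with $F(\mu_\epsilon)=\epsilon$. Moreover, $F(\nu)\le\epsilon$ if and only if $\nu\le\mu_\epsilon$.

The *network interference temperature* of [1] is
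$$\zeta(P)=\mu_\epsilon\left(\frac1\theta-\frac1P\right)^{2/\alpha},\qquad P\ge\theta .$$
We extend it by setting $\zeta(P)=0$ for $P<\theta$.

Put $y=1/\theta-1/P$, and note that $\lambda_a>0$ by Theorem 1. If $y\le0$, then $P_{\mathsf{out}}=1$, because $W(\lambda_a)>0$ almost surely. If $y>0$, dilate the plane by the factor $y^{1/\alpha}$. This divides the interference by $y$ and the density of the PPP by $y^{2/\alpha}$, so (3) becomes $P_{\mathsf{out}}=F(\lambda_a y^{-2/\alpha})$. Together with Lemma 2, these two cases show that
$$P_{\mathsf{out}}\le\epsilon\iff\lambda_a\le\zeta(P)\iff\left(\frac{\lambda_a}{\mu_\epsilon}\right)^{\alpha/2}+\frac1P\le\frac1\theta. \tag{7}$$

**Theorem 2.** The maximum throughput and the optimal powers are as follows.

1. If $\lambda_0\le\zeta(\lambda_e)$, then $R^*=\lambda_0\log_2(1+\theta)$, and the optimal powers are exactly those in the interval
$$\left[\frac{\theta}{1-\theta(\lambda_0/\mu_\epsilon)^{\alpha/2}},\ \lambda_e\right].$$
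2. If $\lambda_0>\zeta(\lambda_e)$, then the optimal power $P^*$ is unique and exceeds $\lambda_e$, and
$$R^*=\frac{\lambda_0\lambda_e}{P^*}\log_2(1+\theta).$$
Moreover, $\sqrt{P^*}$ is the unique positive root of
$$x^\alpha-\theta x^{\alpha-2}-\theta\left(\frac{\lambda_0\lambda_e}{\mu_\epsilon}\right)^{\alpha/2}=0. \tag{8}$$

*Proof.* By Theorem 1 and (7), $P$ is admissible if and only if $h(P)\le1/\theta$, where
$$h(P)=\left[\frac{\lambda_0}{\mu_\epsilon}\min\left(1,\frac{\lambda_e}{P}\right)\right]^{\alpha/2}+\frac1P .$$
The function $h$ is continuous and strictly decreasing from $\infty$ to $0$. The admissible powers therefore form a half-line $[P_0,\infty)$, where $h(P_0)=1/\theta$. By Theorem 1 and (4), $R$ is constant for $P\le\lambda_e$ and strictly decreasing for $P\ge\lambda_e$. Hence the set of optimal powers is
$$[P_0,\ \max(P_0,\lambda_e)].$$
Applying (7) at $P=\lambda_e$ shows that $P_0\le\lambda_e$ if and only if $\lambda_0\le\zeta(\lambda_e)$.

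If $P_0\le\lambda_e$, then $\rho=1$ on the optimal set, and $(\lambda_0/\mu_\epsilon)^{\alpha/2}+1/P_0=1/\theta$. Solving for $P_0$ gives the first case.

If $P_0>\lambda_e$, then $P^*=P_0$ and $\rho=\lambda_e/P^*$. With $x=\sqrt{P^*}$, the equation $h(P_0)=1/\theta$ reads
$$\left(\frac{\lambda_0\lambda_e}{\mu_\epsilon}\right)^{\alpha/2}x^{-\alpha}+x^{-2}=\frac1\theta .$$
The left side is strictly decreasing in $x>0$, so there is no other positive solution. Multiplying by $\theta x^\alpha$ gives (8). ∎

**Remark 4.** The second case is stated in [1] under the additional condition $\zeta(\lambda_e)>0$, that is, $\lambda_e>\theta$. The proof above does not need it.

### B. Maximum Network Throughput: Extreme Cases

The limits found in [1] for abundant energy and for dense networks can be obtained together.

**Corollary 1.** With the other parameters fixed,
$$\lim_{\lambda_e\to\infty}R^*=\min\left(\lambda_0,\frac{\mu_\epsilon}{\theta^{2/\alpha}}\right)\log_2(1+\theta),\qquad
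\lim_{\lambda_0\to\infty}R^*=\frac{\mu_\epsilon}{\theta^{2/\alpha}}\log_2(1+\theta).$$

*Proof.* Let $\bar P=\max(P_0,\lambda_e)$. In the first case of Theorem 2, the optimal active density is $\lambda_0\le\zeta(\bar P)$. In the second, $h(\bar P)=1/\theta$, so it is $\zeta(\bar P)<\lambda_0$. In both cases,
$$R^*=\min\left(\lambda_0,\zeta(\bar P)\right)\log_2(1+\theta).$$
Clearly $\bar P\to\infty$ as $\lambda_e\to\infty$. The same holds as $\lambda_0\to\infty$, because then $h(P)\to\infty$ for each fixed $P$. In both limits, $\zeta(\bar P)\to\mu_\epsilon\theta^{-2/\alpha}$, and the result follows. ∎

## V. Conclusion

The transmission probability of an energy-harvesting node with an infinite battery has been derived from energy conservation and one counting inequality. The inequality rests on a simple alternative: in each slot, either the node can transmit, or its cumulative harvest is below a reference line, or its transmission count is already on target. The weak law makes the second possibility rare, and linearity of expectation finishes the proof. The maximum throughput and its limits then follow from the endpoint of the half-line of admissible powers.

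With a finite battery, overflow adds a loss term to (5). It would be useful to know whether this term can be bounded by an equally short count.

## Appendix A: Proof of Lemma 1

This is the standard argument of Chernoff [10]. For $s>0$ we have $0\le(1-e^{-sZ_1})/s\le Z_1$. By dominated convergence, the function $g(s)=e^{sb}\,\mathsf E[e^{-sZ_1}]$ has right derivative $b-\lambda_e<0$ at zero. Since $g(0)=1$, there is an $s>0$ with $g(s)<1$. Markov's inequality and independence give
$$\Pr(A_t<bt)\le\mathsf E\left[e^{s(bt-A_t)}\right]=g(s)^t\to0. \qquad ∎$$

## Appendix B: Proof of Lemma 2

Only elementary properties of the PPP are used [11]. The variable $W(1)$ is almost surely positive. It is also almost surely finite: the unit disk contains finitely many points, none at the origin, and the remaining points contribute a mean of $2\pi/(\alpha-2)$.

The distribution of $W(1)$ has no atoms. Indeed, given all points except the one nearest to the origin, that point is uniform in the disk whose radius is the second-nearest distance.

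By dilation, $F(\nu)=\Pr(W(1)>\nu^{-\alpha/2})$. Thus $F$ is continuous and nondecreasing, with limits $0$ and $1$ at the ends of $(0,\infty)$. It therefore takes the value $\epsilon$.

Finally, a PPP of density $\nu+\delta$ is the union of independent PPPs of densities $\nu$ and $\delta$. Any point of the second process in the open unit disk makes the interference exceed one. Hence
$$1-F(\nu+\delta)\le e^{-\pi\delta}\,(1-F(\nu)),\qquad\delta>0 .$$
So $F(\nu)=\epsilon$ implies $F(\nu+\delta)>\epsilon$ for all $\delta>0$. Together with monotonicity, this proves both the uniqueness and the stated equivalence. ∎

## References

[1] K. Huang, "Spatial throughput of mobile ad hoc networks powered by energy harvesting," *IEEE Trans. Inf. Theory*, vol. 59, no. 11, 2013. arXiv:1111.5799.

[2] S. Zhou, T. Chen, W. Chen, and Z. Niu, "Outage minimization for a fading wireless link with energy harvesting transmitter and receiver," *IEEE J. Sel. Areas Commun.*, vol. 33, no. 3, 2015. arXiv:1503.04255.

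[3] R. Morsi, D. S. Michalopoulos, and R. Schober, "On-off transmission policy for wireless powered communication with energy storage," arXiv:1412.1267, 2014.

[4] R. Vaze, "Transmission capacity of wireless ad hoc networks with energy harvesting nodes," arXiv:1205.5649, 2012.

[5] M. J. Neely, "Stability and capacity regions for discrete time queueing networks," arXiv:1003.3396, 2010.

[6] D. V. Lindley, "The theory of queues with a single server," *Proc. Cambridge Philos. Soc.*, vol. 48, 1952.

[7] R. M. Loynes, "The stability of a queue with non-independent inter-arrival and service times," *Proc. Cambridge Philos. Soc.*, vol. 58, 1962.

[8] V. Sharma, U. Mukherji, V. Joseph, and S. Gupta, "Optimal energy management policies for energy harvesting sensor nodes," *IEEE Trans. Wireless Commun.*, vol. 9, no. 4, 2010. arXiv:0809.3908.

[9] O. Ozel and S. Ulukus, "Achieving AWGN capacity under stochastic energy harvesting," *IEEE Trans. Inf. Theory*, vol. 58, no. 10, 2012.

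[10] H. Chernoff, "A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations," *Ann. Math. Statist.*, vol. 23, 1952.

[11] J. F. C. Kingman, *Poisson Processes*. Oxford University Press, 1993.
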